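\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title[Exceptional characteristics]{On the exceptional characteristics of log del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

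\begin{document}

\begin{abstract}
Cascini, Tanaka and Witaszek proved that a log del Pezzo pair with coefficients in a fixed finite set is globally $F$-regular or log liftable once the characteristic exceeds an inexplicit bound. We give an effective bound in terms of a common denominator $n$ of the coefficients. We show that the number of characteristics in which some such pair is neither globally $F$-regular nor log liftable to characteristic zero is $\exp(n^{3+o(1)})$. Finally, log liftability alone holds in large characteristic exactly when the infimum of the set of coefficients exceeds $1/3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In positive characteristic, vanishing theorems are usually obtained from a Frobenius splitting or from a lifting. Cascini, Tanaka and Witaszek \cite[Theorem 1.1]{CTW} showed that one of the two is available on a log del Pezzo surface in large characteristic. Namely, for a finite set $I\subseteq(0,1)\cap\Q$ there is a number $p(I)$ such that, for $p>p(I)$, a log del Pezzo pair with coefficients in $I$ is globally $F$-regular or has a log resolution which lifts to characteristic zero over a smooth base. Their proof uses ACC theorems and noetherian induction, and gives no value for $p(I)$.

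Later work has concentrated on large coefficients. Without boundary, a lifting exists if $p>5$ \cite{Lac,ABL}, or if the surface is globally $F$-split \cite{BBKW}. For standard coefficients and $p>5$, a resolution which is a log resolution away from certain cusps is lifted in \cite{KTT}. Kawakami \cite{Kaw2} lifts log Calabi--Yau pairs with coefficients in a DCC subset of $[\frac12,1]$, beyond an inexplicit bound. For general $I$, we know of no earlier estimate of $p(I)$.

Our main result is an effective form of \cite[Theorem 1.1]{CTW} for every finite set of coefficients.

\begin{theorem}\label{t-main}
There is an absolute, effectively computable constant $c_1$ such that, for each $n\ge3$, there are positive integers $M_n$ and $M_n'$ with
\[
\log M_n\le \exp(c_1n^9\log n),\qquad \log M'_n\le \exp(c_1n^3\log n),
\]
for which the following holds.

Let $(X,B)$ be a log del Pezzo pair over an algebraically closed field $k$ of characteristic $p>0$. Assume that $nB$ is integral and that $(X,B)$ is not globally $F$-regular.
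\begin{enumerate}
\item If $p\nmid M_n$, then $(X,B)$ has a log resolution $\mu\colon V\to X$ such that $(V,\Exc(\mu)\cup\mu_*^{-1}\Supp B)$ lifts to characteristic zero over a smooth base.
\item If $p\nmid M_n'$, then $(X,B)$ is log liftable over a finite extension of $W(k)$, and also over $W_2(k)$ (cf.\ Definition~\ref{d-lift}).
\end{enumerate}
In particular, one can take $p(I)=M_n$ whenever $I\subseteq\frac1n\Z$.
\end{theorem}

The exponent $3$ is optimal, even if all the coefficients are equal.

\begin{theorem}\label{t-lower}
Let $n$ be sufficiently large and let $\ell=\lfloor n/25\rfloor$. For every prime $p<2^{n\ell^2}$ with $p\equiv1\pmod{4n\ell}$, there is a log del Pezzo pair over $\overline\FF_p$, with all coefficients equal to $\frac1n$, which is neither globally $F$-regular nor log liftable to characteristic zero.
\end{theorem}

\begin{corollary}\label{c-count}
Let $\mathcal E(n)$ be the set of characteristics in which some log del Pezzo pair $(X,B)$, with $nB$ integral, is neither globally $F$-regular nor log liftable to characteristic zero. There are absolute constants $c_2,c_3>0$ such that, for large $n$,
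\[
\exp(c_2n^3)\le\#\mathcal E(n)\le\exp(c_3n^3\log n).
\]
In particular, any admissible value of $p(\{\frac1n\})$ is at least $\exp(c_2n^3)$.
\end{corollary}

Two gaps remain. If liftings are required to be over a smooth base, we only place the exponent of $n$ in this count between $3$ and $9$. Also, the \emph{largest} exceptional prime is only placed between a single and a double exponential. The double exponential cannot be avoided if there are infinitely many Mersenne primes (Remark~\ref{r-mersenne}).

Whether global $F$-regularity can be dropped from the dichotomy is raised in \cite[\S1]{CTW} and, for pairs, in \cite[\S1]{Kaw2}. We settle this for all sets of coefficients, finite or not.

\begin{theorem}\label{t-third}
Let $I\subseteq(0,1)\cap\Q$ be non-empty.
\begin{enumerate}
\item If $\inf I>\frac13$, then every log del Pezzo pair with coefficients in $I$ is log liftable over $W(k)$, once $p$ exceeds an effective bound depending only on $\inf I$.
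\item If $\inf I\le\frac13$, then in every characteristic $p>0$ some log del Pezzo pair with coefficients in $I$ is not log liftable to characteristic zero.
\end{enumerate}
\end{theorem}

Theorem~\ref{t-main} is proved in Section~\ref{s-main}, Theorem~\ref{t-lower} and Corollary~\ref{c-count} in Section~\ref{s-ex}, and Theorem~\ref{t-third} in Section~\ref{s-third}.

\subsection{Sketch of the proof}
We do not use ACC or the boundedness of $\epsilon$-klt surfaces. Apart from an easy case, we choose a suitable ruling on the minimal resolution of $X$ and contract it to a Hirzebruch surface $\FF_m$, with $m$ as small as possible. There are two possibilities.

(a) $m\le 2n$. Then it suffices to lift a plane curve with $O(n^3)$ coefficients, together with its resolution. This amounts to lifting a point of a scheme over $\Z$ given by equations of degree $n^{O(1)}$ in $O(n^3)$ variables. The arithmetic B\'ezout inequality bounds the primes at which this can fail.

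(b) $m>2n$. Then the negative section $C$ has coefficient greater than $1-\frac1n$, so the rest of the boundary has degree at most one on a fibre. The minimality of $m$ leaves room to raise the coefficient of $C$ to one, and $F$-adjunction shows that $(X,B)$ is globally $F$-regular for $p>32n^7$.

For Theorem~\ref{t-lower}, we interpolate subsets of a rigid grid on $\FF_n$. This gives $\exp(c\,n^3)$ curves through a point, no two of which are tangent there in characteristic zero. If $p$ is smaller than their number, two of them become tangent modulo $p$.

\section{Preliminaries}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$. The constants in $O(\cdot)$ are absolute and effective. A \emph{log del Pezzo pair} is a two dimensional projective klt pair $(X,B)$, with $B\ge0$, such that $-(K_X+B)$ is ample. We then say that $X$ is \emph{of del Pezzo type}. Such a surface is rational and $\Q$-factorial, nef divisors on it are semi-ample, and one may run an MMP for any divisor. Birational contractions of $X$ are again of del Pezzo type, and so are the models over $X$ on which the crepant boundary is effective (see \cite{Tan1,Tan2} and \cite[Remark 2.4]{KTT}).

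\subsection{Log liftability}
The letter $R$ denotes either $W_2(k)$ or a complete discrete valuation ring of characteristic zero with residue field $k$.

\begin{definition}\label{d-lift}
A projective surface pair $(X,B)$ is \emph{log liftable over $R$} if it has a log resolution $\mu\colon V\to X$ such that $V$ lifts to a smooth projective $R$-scheme, on which each component of $\Exc(\mu)\cup\mu_*^{-1}\Supp B$ lifts to an $R$-flat effective Cartier divisor. It is \emph{log liftable to characteristic zero} if this holds for some discrete valuation ring $R$ as above.
\end{definition}

A log smooth projective pair lifts over $W(k)$ if and only if it lifts to characteristic zero over a smooth base in the sense of \cite[Definition 2.15]{CTW}; see \cite[Proposition 2.5]{ABL}.

We call a curve on a normal surface birational to $X$ \emph{marked} if its centre on $X$ is a point or a component of $B$. The next two lemmas are standard (cf.\ \cite[Lemma 2.8]{Kaw1}).

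\begin{lemma}\label{l-bir}
Let $S$ be a smooth projective surface birational to $X$, and let $D$ be a reduced divisor containing all the marked curves of $S$. If $(S,D)$ is log liftable over $R$, then so is $(X,B)$.
\end{lemma}

\begin{proof}
Take a lifted log resolution $(V,D_V)$ of $(S,D)$. Any point of $V$ lifts to a section lying on the lifts of the components through it, since their intersection is smooth over $R$. Blowing up this section lifts the blow-up of the point, with the exceptional curve added to $D_V$. After finitely many such steps, $V\to X$ is a morphism. Each marked curve of $V$ is a curve of $S$ or is exceptional over $S$, so it lies in $D_V$.
\end{proof}

Let $Z$ be a smooth projective surface, $D$ a reduced divisor on it and $R$ a discrete valuation ring. A lift of $Z$ and of the components of $D$ is \emph{equisingular at} $z\in Z$ if $z$ lifts to a section $\tilde z$ with the following property: the multiplicities at $z$ of the components, and their pairwise local intersection numbers at $z$, equal those of their lifts at $\tilde z$ on the generic fibre.

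\begin{lemma}\label{l-equi}
Let $\nu\colon V\to Z$ be a birational morphism of smooth projective rational surfaces. Let $D_V$ be a simple normal crossing divisor containing $\nu_*^{-1}D$, and assume that $(V,D_V)$ lifts over a discrete valuation ring $R$. Then $(Z,D)$ has a lift which is equisingular at every point $z$ such that $D_V$ contains all the curves of $\nu^{-1}(z)$.
\end{lemma}

\begin{proof}
A $(-1)$-curve lifts uniquely and its lift can be contracted. Thus $\nu$ lifts to a composition of blow-ups of sections, and we push forward the lifted components. Let $z$ be as in the statement. After a blow-up as in Lemma~\ref{l-bir}, we may assume that $\nu^{-1}(z)$ is a curve. The lifts of its components are contracted and their union is connected, so they map to one section $\tilde z$. Counting blow-ups shows that no other curve of the generic fibre maps to $\tilde z$. The numbers in question are therefore computed on both fibres from the same intersection numbers on the lift of $V$.
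\end{proof}

\subsection{Global $F$-regularity}
We write \emph{$F$-split} for globally sharply $F$-split \cite[Definition 3.1]{SS}. We use the following facts about a projective pair $(Z,\Delta)$.
\begin{enumerate}
\item[(F1)] $F$-splitting and global $F$-regularity are preserved by decreasing the boundary, by birational push-forward, and by crepant pull-back with effective boundary (cf.\ \cite[Proposition 2.11]{HX}).
\item[(F2)] Let $G\ge0$ be a divisor such that $Z\setminus G$ is affine and $(Z,\Delta)$ is log smooth and klt there. If $(Z,\Delta+\epsilon G)$ is $F$-split for some $\epsilon>0$, then $(Z,\Delta)$ is globally $F$-regular \cite[Theorem 3.9]{SS}.
\item[(F3)] If $(Z,\Delta)$ is globally $F$-regular, then so is $(Z,\Delta+\epsilon G)$ for any $G\ge0$ and small $\epsilon>0$ \cite[Corollary 6.1]{SS}. Moreover, $\cO_Z\to F^e_*\cO_Z(\lfloor p^e\Delta\rfloor)$ splits for all $e$, since it does so for large $e$.
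\item[(F4)] Let $C\not\subseteq\Supp\Delta$ be a normal prime divisor. Assume that the Cartier index of $K_Z+C+\Delta$ is prime to $p$ and that $(C,\Diff_C(\Delta))$ is $F$-split. If, for all sufficiently divisible $e$, every section of $(1-p^e)(K_Z+C+\Delta)|_C$ extends to $Z$, then $(Z,C+\Delta)$ is $F$-split. This applies in particular if $-(K_Z+C+\Delta)$ is ample \cite[Lemma 2.7 and its proof]{CTW}.
\end{enumerate}

\begin{lemma}\label{l-p1}
Let $(Z,C+\Delta)$ be a projective surface pair, where $C$ is a smooth curve, $n\Delta$ is integral, $n\ge3$ and $(K_Z+C+\Delta)\cdot C<0$. If $(C,\Diff_C(\Delta))$ is klt and $p>32n^7$, then it is globally $F$-regular.
\end{lemma}

\begin{proof}
We have $C\simeq\PP^1$. By inversion of adjunction the pair is plt near $C$, so the coefficients of the different have the form $1-j/(rn)$, with $r\ge1$ and $1\le j\le n$ \cite[Lemma 2.3]{CGS}. Consider sequences $\gamma_1\ge\dots\ge\gamma_s>0$ of such numbers with $\sum\gamma_i<2$ and $\sigma:=\sum_{i\ge2}\gamma_i>1$. Let $Q$ be the largest value of $\sum\gamma_i$. By \cite[Corollary 3.9]{CGS}, applied to the cone \cite[Proposition 5.3]{SS}, the lemma holds for $p>2n/(2-Q)$.

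Write $\gamma_i=1-j_i/(r_in)$, so that $r_i\le1/(1-\gamma_i)$. As $s\ge3$ and $\gamma_3\ge\frac1n$, we have $1-\gamma_2>\frac1{2n}$, whence $r_2,r_3<2n$. For $i\ge4$ we have $\gamma_i<\frac12$, so $r_i=1$. Thus $1-\gamma_1>\sigma-1\ge1/(nr_2r_3)$, and $r_1<4n^3$. It follows that $2-\sum\gamma_i\ge1/(nr_1r_2r_3)>1/(16n^6)$.
\end{proof}

\section{Rulings on log del Pezzo surfaces}\label{s-ruling}

In this section we establish the division into the cases (a) and (b) of the introduction. It holds in every characteristic.

\begin{definition}
A \emph{chart of bidegree $(d_1,d_2)$} for $(X,B)$ is a birational map $\mathbb A^2_{t,y}\dashrightarrow X$ such that the union of the marked curves of $\mathbb A^2$, other than the lines $t=\mathrm{const}$, has an equation of degree at most $d_1$ in $y$ and at most $d_2$ in $t$.
\end{definition}

\begin{proposition}\label{p-cases}
Let $0<\delta\le\frac13$ and let $m_0\ge2$ be an integer. Let $(X,B)$ be a log del Pezzo pair whose non-zero coefficients are at least $\delta$. Then at least one of the following holds.
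\begin{enumerate}
\item[(a)] $(X,B)$ has a chart of bidegree $(14/\delta,(m_0+12)/\delta)$.
\item[(b)] There are a birational morphism $f\colon X'\to X$ from a surface of del Pezzo type and a $\PP^1$-fibration $\pi\colon X'\to\PP^1$, with general fibre $F$ and a section $C$, such that $\Exc(f)\subseteq C$. If we write
\[
-A=f^*(K_X+B)=K_{X'}+cC+B',\qquad C\not\subseteq\Supp B',
\]
then $0\le c<1$, $B'\cdot F<1+2/m_0$, and
\begin{equation}\label{e-A}
A\equiv(A\cdot F)C+\kappa F+N,
\end{equation}
where $\kappa>0$ and $N$ is effective and vertical.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y\to X$ be the minimal resolution, and write the pull-back of $K_X+B$ as $K_Y+\Delta=-A$. Then $\Delta\ge0$, and $A$ is nef and big.

\smallskip
\textbf{Step 1.} \emph{Choice of a ruling.}
We pass to the canonical model, as in \cite[\S1.1]{KTT}, where the idea is credited to Koll\'ar. Contract the exceptional $(-2)$-curves of $Y\to X$. By adjunction, every remaining exceptional curve $E$ has coefficient at least $1+2/E^2\ge\frac13$ in $\Delta$. Now run an MMP for the canonical divisor. We obtain $Y\to Z$, where $Z$ is a Mori fibre space with Du Val singularities, and every marked curve of $Z$ has coefficient at least $\delta$ in $\Delta$.

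Suppose that $Y\to\FF_m$ is a birational morphism, with $m\le m_0$. Let $C$ be a section with $C^2=-m$, and let $\Gamma$ be the sum of the horizontal marked curves of $\FF_m$ other than $C$. If these curves have coefficient at least $\delta$, then intersecting the push-forward of $A$ with $F$ and $C+mF$ gives
\begin{equation}\label{e-bideg}
\Gamma\cdot F\le2/\delta,\qquad\Gamma\cdot(C+mF)\le(m+2)/\delta.
\end{equation}
The complement of $C$ and a fibre is then a chart as in (a).

Assume that $\rho(Z)=1$. The minimal resolution of $Z$ is $\FF_2$, in which case \eqref{e-bideg} applies, or a blow-up of $\PP^2$ in at most eight points. In the second case there are at most eight $(-2)$-curves. The degree $d$ of such a curve in $\PP^2$ satisfies $9d^2\le8(d^2+2)$ by Cauchy--Schwarz, so $d\le4$. The marked curves of $\PP^2$ thus have total degree at most $3/\delta+32\le14/\delta$, and (a) holds.

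We may therefore assume that $Z$ induces a $\PP^1$-fibration $Y\to\PP^1$, whose horizontal marked curves have coefficient at least $\delta$. Choose a contraction $Y\to\FF_m$ over $\PP^1$ with $m$ minimal. By \eqref{e-bideg}, we may assume that $m>m_0$. Let $C\subseteq Y$ be the strict transform of the negative section, and write $\Delta=cC+\Delta'$ with $C\not\subseteq\Supp\Delta'$. The push-forward of $A$ to $\FF_m$ is nef, so $c\ge1-2/m$. As $A\cdot F>0$, we get $\Delta'\cdot F<2-c<1+2/m_0$.

\smallskip
\textbf{Step 2.} \emph{Positivity of $\kappa$.}
The N\'eron--Severi group of $Y$ is spanned by $C$ and vertical curves. So we may write \eqref{e-A} on $Y$, with $\kappa\in\Q$ and with $N\ge0$ vertical and containing no whole fibre. In each fibre keep one component which is not in $N$, and contract the others. Let $Y\to T$ be the resulting morphism, and $C_T$ the image of $C$.

Suppose that $\kappa\le0$. The push-forward $(A\cdot F)C_T+\kappa F$ of $A$ is nef, so $C_T$ is nef. Since $-K_T$ is pseudo-effective, $K_T\cdot C_T\le0$. On the minimal resolution $\widetilde T$ of $T$, the strict transform $\widetilde C$ then satisfies $K_{\widetilde T}\cdot\widetilde C\le0$, that is, $\widetilde C^2\ge-2$. On $Y$ we have $C^2\le-m\le-3$. Each blow-down in $Y\to\widetilde T$ raises the square of $C$ by at most one, so on some intermediate surface this square is $-2$. A reducible fibre always contains a $(-1)$-curve disjoint from a given section. Hence this surface contracts to $\FF_2$ over $\PP^1$, contradicting the minimality of $m$. Thus $\kappa>0$.

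\smallskip
\textbf{Step 3.} \emph{Conclusion.}
By \eqref{e-A}, the divisor $A$ is positive on every horizontal curve other than $C$, so no such curve is exceptional over $X$. Let $X'$ be obtained from $Y$ by contracting all the exceptional curves other than $C$. The fibration descends to $X'$, and (b) follows by pushing forward.
\end{proof}

\section{Liftability to characteristic zero}\label{s-lift}

Here we treat case (a) of Proposition~\ref{p-cases}. We first bound the primes at which a point of a scheme over $\Z$ fails to lift, and then apply this to the resolution of a curve.

\subsection{Lifting points}
The \emph{weight} of a finite set of primes is $\sum\log p$. For a polynomial $f$, let $|f|$ be the sum of the absolute values of its coefficients. A \emph{$(d,h)$-system} is a finite set of polynomials over $\Z$ with $\deg f\le d$ and $\log|f|\le h$. We assume that $r,d,h\ge2$.

Let $\hgt$ be the Faltings height of cycles on $\PP^r_\Z$, for the Fubini--Study metric. We use the following properties \cite[\S3]{BGS}. The height is additive and non-negative on effective cycles, $\hgt(\PP_\Z^r)\le r^2$, and an integral subscheme lying over a prime $p$ has height at least $\log p$. If $Z$ is integral and horizontal, that is, flat over $\Z$, and $f$ is a form over $\Z$ which does not vanish on $Z$, then
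\begin{equation}\label{e-bez}
0\le\hgt(Z\cdot\dv f)\le\deg f\cdot\hgt Z+\deg Z\cdot\log\|f\|_Z.
\end{equation}
Here $\deg Z$ is the degree of the generic fibre, and $\|f\|_Z\le|f|$ is the supremum of $|f(x)|/\|x\|^{\deg f}$ on $Z(\mathbb C)$. Bounds on primes of bad reduction are classically obtained from such inequalities (cf.\ \cite{KPS}).

\begin{lemma}\label{l-bez}
Let $V\subseteq\PP^r_\Z$ be defined by a homogeneous $(d,h)$-system, and let $H=d^{r+1}(r^2+(r+1)h)$. Then $V$ has at most $d^{r+1}$ horizontal irreducible components, each of height at most $H$. The primes lying under the other components have weight at most $H$.
\end{lemma}

\begin{proof}
Start with the cycle $\PP^r_\Z$. Replace each horizontal component which is not contained in $V$ by its intersection with an equation not vanishing on it, and repeat. In one round, the degree and height $(\alpha,\beta)$ of the cycle become at most $(d\alpha,d\beta+h\alpha)$. After $r+1$ rounds we have a cycle of degree at most $d^{r+1}$ and height at most $H$. Its support contains $V$, and its horizontal components lie in $V$.
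\end{proof}

\begin{lemma}\label{l-basis}
Let $Z\subseteq\PP^r_\Z$ be integral and horizontal, let $j\ge1$, and let $L=\binom{j+r}r$. The space of forms of degree $j$ vanishing on $Z$ has a basis of forms over $\Z$ with $\log|f|=O(L(j\hgt Z+\log L))$.
\end{lemma}

\begin{proof}
By \eqref{e-bez}, a form of degree $j$ over $\Z$ with $\|f\|_Z<\eta:=\exp(-j\hgt Z)$ vanishes on $Z$. By choosing a maximal minor of largest absolute value, we find a basis $v_i$ of the space whose coefficient matrix has entries in $[-1,1]$ and contains an identity block of full size. Let $Q=\lceil2L/\eta\rceil$. Dirichlet's theorem gives integers $1\le q_i\le Q^L$ and forms $f_i$ over $\Z$ such that all coefficients of $f_i-q_iv_i$ have absolute value at most $1/Q$. Then $\|f_i\|_Z\le L/Q<\eta$, so $f_i$ vanishes on $Z$. The identity block becomes $\operatorname{diag}(q_i)$, so the $f_i$ form a basis, and $|f_i|\le L(Q^L+1)$.
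\end{proof}

\begin{proposition}\label{p-points}
Let $V\subseteq\mathbb A^r_\Z$ be defined by a $(d,h)$-system $f_1,\dots,f_m$.
\begin{enumerate}
\item For $p$ outside a set of weight at most $h(mrd)^{O(r)}$, every point of $V(k)$ lifts to a finite extension of $W(k)$, and also to $W_2(k)$.
\item For $p$ outside a set of weight at most $h(r^rd)^{O(r^2)}$, every point of $V(k)$ lifts to $W(k)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A $k$-point of a flat $W(k)$-scheme of finite type lifts to a finite extension of $W(k)$. So the first assertion follows from Lemma~\ref{l-bez}, after homogenising. For each $J\subseteq\{1,\dots,m\}$ with $\#J\le r+1$, we also discard the primes given by Lemma~\ref{l-bez} for the scheme
\[
V_J=\Big\{(x,\lambda)\ \Big|\ f_i(x)=0\ (i\in J),\ \sum_{i\in J}\lambda_i\nabla f_i(x)=0\Big\}.
\]
Let $x\in V(k)$, and let $x_0\in W(k)^r$ reduce to $x$. By Taylor's formula, $x$ lifts to $V(W_2(k))$ if and only if $\sum\lambda_if_i(x_0)/p=0$ in $k$ for every relation $\sum\lambda_i\nabla f_i(x)=0$. This sum does not depend on $x_0$. It suffices to consider relations supported on a set $J$ as above.

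Lift $(x,\lambda)$ to a point of $V_J$ over $R=W(k)[z]/(P)$, where $P$ is an Eisenstein polynomial. Represent it by polynomials $x(z),\lambda(z)$, and write $f_i(x(z))=P(z)G_i(z)$. Differentiating and summing with weights $\lambda_i(z)$ gives $P'\sum\lambda_iG_i=0$ in $R$. Since $P'\ne0$ in the domain $R$, we get $\sum\lambda_iG_i(0)=0$ in $k$. As $P(0)/p$ is a unit, this is the required equality for $x_0=x(0)$.

\smallskip
(2) We homogenise, and may assume that $V\ne\PP^r_\Z$. Let $Z_a$ be the horizontal components of $V$, and let $\mathfrak a$ be the ideal sheaf of $V_{\mathbb C}$. Let $c_a\le r$ be the log canonical threshold of $\mathfrak a$ at the generic points of $Z_{a,\mathbb C}$.

\smallskip
\textbf{Claim.} \emph{The forms of degree $rd$ which vanish on $Z_a$ generate its ideal at its generic point. They do not all vanish on $Z_b$ if $b\ne a$ and $c_b\ge c_a$.}

\smallskip
We use multiplier ideals to produce equations of low degree, as in \cite[\S10.1]{Laz}. Let $\mathfrak p$ be the ideal sheaf of $Z_{a,\mathbb C}$, generated in degree $d'$, say, and fix a rational $0<\epsilon<1/d'$. Choose $c>0$ such that $\mathfrak a^c\mathfrak p^\epsilon$ is log canonical but not klt at the generic points of $Z_{a,\mathbb C}$. Then $c<c_a$. Thus the multiplier ideal $\mathcal J(\mathfrak a^c\mathfrak p^\epsilon)$ equals $\mathfrak p$ at these points, and is trivial at the generic points of $Z_{b,\mathbb C}$. Since $rd+1>cd+\epsilon d'$, its twist by $\cO(rd)$ is globally generated, by Nadel vanishing and Castelnuovo--Mumford regularity \cite[\S9.4]{Laz}. This proves the Claim.

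Take the basis of these forms given by Lemma~\ref{l-basis}. Let $s$ be the codimension of $Z_a$. By the Claim, some $s$ members of the basis have an $s\times s$ Jacobian minor $J_a$ which does not vanish on $Z_a$. On $\{J_a\ne0\}$ they define a smooth $\Z$-scheme, of which $Z_a\cap\{J_a\neq0\}$ is a connected component. Hence every $k$-point of $Z_a$ with $J_a\ne0$ lifts to $W(k)$.

Let $V_a\subseteq V$ be obtained by adding the basis and $J_a$ to the equations. By Lemmas~\ref{l-bez} and~\ref{l-basis}, it is defined by an $(r^2d,h(rd)^{O(r)})$-system. Repeat the construction with each $V_a$, and so on, to depth $r+1$. All degrees stay below $r^{2r+2}d$. Thus we obtain at most $(r^rd)^{O(r^2)}$ schemes, whose equations satisfy $\log|f|\le h(r^rd)^{O(r^2)}$. Discard the primes given by Lemma~\ref{l-bez} for all these schemes. Their weight is as claimed.

Let $x\in V(k)$. It lies on a horizontal component. Among such components, choose $Z_a$ with $c_a$ minimal. If $J_a(x)\ne0$, we are done. Otherwise $x\in V_a$, and $V_a$ contains none of the components $Z_b$ through $x$. So the largest dimension of a horizontal component through $x$ drops when we pass from $V$ to $V_a$. This can happen at most $r$ times, and (2) follows.
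\end{proof}

\subsection{Lifting curves}

\begin{proposition}\label{p-curves}
Let $d_1,d_2\ge2$ be integers and let $s=d_1d_2$. There are sets of primes of weight at most $s^{O(s)}$ and $s^{O(s^3)}$, respectively, such that the following holds for every pair $(X,B)$ with a chart of bidegree $(d_1,d_2)$.

If $p$ is not in the first set, then $(X,B)$ is log liftable over a finite extension of $W(k)$ and over $W_2(k)$. If $p$ is not in the second, then it is log liftable over $W(k)$.
\end{proposition}

\begin{proof}
We may assume that $p>d_1$. Compactify the chart to $S=\PP^1\times\PP^1$, fibred by $t$. Let $\Gamma$ be the union of $\{y=\infty\}$ and the horizontal marked curves. Let $\Sigma$ be the set of points $z$ with $(\Gamma\cdot F_z)_z\ge2$, where $F_z$ is the fibre through $z$. Let $D$ be the union of $\Gamma$ and the fibres meeting $\Sigma$. It has simple normal crossings outside $\Sigma$. The remaining marked curves are fibres transversal to $\Gamma$, and they may be lifted arbitrarily. By Lemma~\ref{l-bir}, it suffices to lift a resolution of $D$ by blow-ups over $\Sigma$.

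\smallskip
\textbf{Step 1.} \emph{The size of the resolution.}
The curve $\Gamma$ is separable over $\PP^1$. Intersecting it with the vertical derivative of its equation gives
\[
\sum_{z\in\Sigma}\big((\Gamma\cdot F_z)_z-1\big)\le\Gamma\cdot(\Gamma+K_{S/\PP^1})\le2s.
\]
By the genus formula, the $\delta$-invariants of $\Gamma$ have sum $O(s)$. As $\delta_z(D)=\delta_z(\Gamma)+(\Gamma\cdot F_z)_z$ for $z\in\Sigma$, we get $\sum_{z\in\Sigma}\delta_z(D)=O(s)$.

Over $z$, at most $\delta_z(D)$ blow-ups make the strict transform smooth. At most $\mult_zD\le\delta_z(D)+1$ further blow-ups give simple normal crossings. So there is a resolution with $O(s)$ centres $z_j$, each on the strict transform of $D$.

The components $D_i$ of $D$ have bihomogeneous equations $f_i$, with $O(s)$ coefficients altogether. Let $m_{ij}$ and $\nu_{ij}$ be the multiplicities at $z_j$ of the strict and the total transform of $D_i$. Since $m\le\binom m2+1$, we have $\sum_{i,j}m_{ij}=O(s)$. If $z_j$ lies over $z$ and has exceptional curve $E_j$, then
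\[
\nu_{ij}=\sum_{j'}m_{ij'}\ord_{E_j}(\mathfrak m_{z_{j'}}),
\]
where $z_{j'}$ runs over $z_j$ and the centres below it. Each order here is at most $\ord_{E_j}(\mathfrak m_z)$. This is at most $\mult_zD$, because the strict transform of $D$ meets $E_j$ when $E_j$ is created. Thus $\nu:=\max\nu_{ij}=O(s^2)$.

\smallskip
\textbf{Step 2.} \emph{The equations.}
We choose coordinates $(u_j,v_j)$ at each $z_j$. If $z_j\in S$, they are $(t-a_j,y-b_j)$, with $t$ or $y$ inverted if necessary. If $z_j$ lies immediately above $z_{j'}$, they are given by one of the substitutions
\[
(u_{j'},v_{j'})=(u_j,u_j(v_j+c_j))\ \text{ with }c_j\ne0,\qquad(u_j,u_jv_j),\qquad(u_jv_j,u_j).
\]
The exceptional curves through $z_j$ are then coordinate axes. Regard the $a_j,b_j,c_j$ and the coefficients of the $f_i$ as unknowns. Let $V$ be the affine scheme over $\Z$ defined by the conditions that $f_i$, written in the coordinates $(u_j,v_j)$, lies in $(u_j,v_j)^{\nu_{ij}}$. Our resolution gives a point $x\in V(k)$.

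A lift of $x$ to $V(R)$ lifts the resolution. Indeed, suppose that the blow-ups before $z_j$ have been lifted, together with the exceptional curves and the strict transforms of the $D_i$. The section $u_j=v_j=0$ lies on the lifts of the exceptional curves through $z_j$. Near it, $f_i$ is the product of a monomial of degree $\nu_{ij}-m_{ij}$ and an equation of the lifted strict transform. This equation therefore lies in $(u_j,v_j)^{m_{ij}}$. Blow up the section and subtract $m_{ij}$ times the exceptional divisor. We obtain an effective Cartier divisor which reduces to the next strict transform, and hence is flat over $R$.

\smallskip
\textbf{Step 3.} \emph{The count.}
There are $O(s)$ unknowns and $s^{O(1)}$ equations. The substitutions never lower the order of a monomial, so at each step we may discard the monomials of degree at least $\nu$. Each of the three substitutions then raises the degree in the unknowns by at most $\nu$, and multiplies $|\cdot|$ by at most $2^\nu$. Hence $V$ is defined by an $(O(s^3),O(s^3))$-system.

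The scheme $V$ depends only on the bidegrees of the $f_i$, the predecessor and type of coordinates of each $z_j$, and the numbers $m_{ij}$. There are $s^{O(s)}$ possibilities for these data. We conclude by applying Proposition~\ref{p-points} to each of them.
\end{proof}

\section{Very negative sections and proof of Theorem~\ref{t-main}}\label{s-main}

We now show that the pairs in case (b) of Proposition~\ref{p-cases} are globally $F$-regular. The first lemma follows the method of \cite{CGS} and \cite[\S5]{CTW}. For standard coefficients, see also \cite[Theorem 5.4]{LP}.

\begin{lemma}\label{l-nonklt}
Let $(X,B)$ be a log del Pezzo pair with $nB$ integral, where $n\ge3$ and $p>32n^7$. Let $A=-(K_X+B)$. Assume that $(X,B+H)$ is not klt for some effective $\Q$-divisor $H\equiv tA$ with $t<1$. Then $(X,B)$ is globally $F$-regular.
\end{lemma}

\begin{proof}
We first break ties. On a log resolution, write the pull-back of $A$ as the sum of a general ample $\Q$-divisor and an effective divisor with general coefficients along the relevant simple normal crossing divisor. Add a small multiple of the push-forward of this sum to $H$, and rescale by the log canonical threshold. We may thus assume that $(X,B+H)$ is log canonical with a unique log canonical place $E$.

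Let $X'\to X$ extract $E$, or be the identity if $E$ is a curve of $X$. It is of del Pezzo type, as one sees from the pair $(X,B+(1-\epsilon)H)$. Let $B'$ and $H'$ be the strict transforms of $B$ and $H$ with $E$ removed, and keep the name $A$ for the pull-back. If $a>0$ is the log discrepancy of $E$ for $(X,B)$, then
\[
L:=-(K_{X'}+E+B')=A-aE\equiv H'+(1-t)A
\]
is big. Let $L=P+N$ be the Zariski decomposition, and let $g\colon X'\to Z$ be the birational morphism defined by $P$. It does not contract $E$, since otherwise $A\cdot(N+aE)=(N+aE)^2<0$. With $B_Z=g_*B'$, we have
\[
K_{X'}+E+B'+N=g^*(K_Z+E+B_Z),
\]
and $-(K_Z+E+B_Z)$ is ample. Adding a general $\Q$-divisor $\equiv(1-t)A$ to $B+H$ gives a numerically trivial pair whose only log canonical place is $E$. Its transform on $Z$ is crepant, with boundary at least $E+B_Z$. Thus $(Z,E+B_Z)$ is plt, and $(E,\Diff_E(B_Z))$ is globally $F$-regular by Lemma~\ref{l-p1}.

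Let $G\ge0$ be a Cartier divisor on $Z$ not containing $E$. Choose a Weil divisor $W\ge G$, not containing $E$, such that $W-K_Z-E$ is Cartier. For $q=p^e$, let $G_q=(W+B_Z)/(q-1)$. Then
\[
K_Z+E+B_Z+G_q=(K_Z+E-W)+\tfrac q{q-1}(W+B_Z).
\]
For large $e$, this divisor is anti-ample and has Cartier index prime to $p$. By (F3) and (F4), $(Z,E+B_Z+G_q)$ is $F$-split for large $e$. By (F1), so is $(X',E+B'+\epsilon g^*G)$ for some $\epsilon>0$. We may choose $G$ so that $E+g^*G$ contains any given finite set of curves. Pushing forward to $X$ and applying (F2) proves the lemma.
\end{proof}

\begin{proposition}\label{p-gfr}
Let $(X,B)$ be a log del Pezzo pair with $nB$ integral, where $n\ge3$ and $p>32n^7$. If (b) of Proposition~\ref{p-cases} holds with $m_0=2n$, then $(X,B)$ is globally $F$-regular.
\end{proposition}

\begin{proof}
The number $B'\cdot F$ lies in $\frac1n\Z$ and is less than $1+\frac1n$, so $B'\cdot F\le1$. Note that $A\cdot F=2-c-B'\cdot F$, and that a divisor $H\equiv A$ on $X'$ is the pull-back of $f_*H$.

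\smallskip
\textbf{Case 1:} $B'\cdot F<1$.

Let $H$ be the right-hand side of \eqref{e-A}. The coefficient of $C$ in $cC+B'+tH$ exceeds one for some $t<1$. So Lemma~\ref{l-nonklt} applies.

\smallskip
\textbf{Case 2:} $B'\cdot F=1$.

After increasing $\kappa$, we may assume that $N$ contains no whole fibre. Let $\Gamma=C+B'+N$, so that $K_{X'}+\Gamma\equiv-\kappa F$. In each fibre keep one component which is not in $N$, and let $g\colon X'\to T$ contract the others. Then $K_{X'}+\Gamma=g^*(K_T+C+g_*B')$. The two pairs thus induce the same different $\Theta$ on $C$.

Suppose that $\Theta$ has coefficient at least one at a point $z$, and let $F_z$ be the scheme-theoretic fibre through $z$. By adjunction, $(X',\Gamma+\kappa F_z)$ is not log canonical. Since $\Gamma+\kappa F_z=cC+B'+H$ for an effective $H\equiv A$, Lemma~\ref{l-nonklt} applies again.

Otherwise, $(C,\Theta)$ is globally $F$-regular by Lemma~\ref{l-p1} applied on $T$. We then argue as in \cite[Lemma 2.8]{CTW}. The divisor $n(K_T+C+g_*B')$ is trivial on the generic fibre, and the fibres of $T$ are irreducible. Hence
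\[
n(K_{X'}+\Gamma)=\dv\varphi+n\pi^*\Lambda
\]
for a rational function $\varphi$ and a $\Q$-divisor $\Lambda$ on $\PP^1$.

The horizontal components of $B'$ have degree at most $n<p$ over $\PP^1$. So there is a non-empty finite set in $\PP^1$, outside which $\pi$ is a $\PP^1$-bundle and $\Supp(C+B')$ is \'etale over the base. Choose a small effective $\Q$-divisor $G$ on $\PP^1\simeq C$, whose support contains this set, such that the denominators of $\Lambda+G$ are prime to $p$. By (F3), we may assume that $(C,\Theta+G)$ is $F$-split.

For sufficiently divisible $e$, the divisor $(1-p^e)(K_{X'}+\Gamma+\pi^*G)$ is the pull-back of a line bundle on $\PP^1$. Its sections therefore restrict bijectively to the section $C$. By (F4), $(X',\Gamma+\pi^*G)$ is $F$-split. The complement of $C\cup\pi^{-1}(G)$ is affine, so $(X',cC+B')$ is globally $F$-regular by (F2). By (F1), so is $(X,B)$.
\end{proof}

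\begin{proof}[Proof of Theorem~\ref{t-main}]
Apply Proposition~\ref{p-curves} with $(d_1,d_2)=(14n,2n^2+12n)$, so that $s=O(n^3)$. Add the primes up to $32n^7$ to both sets. Let $M_n'$ be the product of the first set and $M_n$ the product of the second. The stated bounds hold.

Let $p>32n^7$, and let $(X,B)$ be as in the theorem. Apply Proposition~\ref{p-cases} with $\delta=\frac1n$ and $m_0=2n$. Case (b) is excluded by Proposition~\ref{p-gfr}. So $(X,B)$ has a chart of bidegree $(d_1,d_2)$, and Proposition~\ref{p-curves} gives (1) and (2).
\end{proof}

\section{Examples in exponentially many characteristics}\label{s-ex}

This section contains the proof of Theorem~\ref{t-lower}. We assume that $n\ge5$ and $p\nmid n$.

Let $Z=\FF_n$, with negative section $C'$ and a fibre $C$, and write $Z\setminus(C\cup C')=\mathbb A^2_{t,y}$. The effective divisors disjoint from $C'$ are those with an equation $y^j+\sum_{i\ge1} a_i(t)y^{j-i}$, where $\deg a_i\le in$. We call such divisors and equations \emph{monic of degree $j$}.

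Let $D_0$ be reduced and monic. A \emph{good lift} of $D_0$ is a lift of $(Z,C+C'+D_0)$ over a discrete valuation ring $R$ which is equisingular at every point of $D_0$. Since $C'$ lifts, the lifted surface is $\FF_n$ over $R$. The lifted components of $D_0$ have monic equations in $R[t,y]$.

Our first lemma adapts the idea of \cite{CTW2}, where a curve with a non-$F$-split different is contracted to a klt point.

\begin{lemma}\label{l-pair}
Let $D_0$ be reduced and monic of degree at most $n-4$, with no good lift. Then there is a log del Pezzo pair with all coefficients $\frac1n$ which is neither globally $F$-regular nor log liftable to characteristic zero.
\end{lemma}

\begin{proof}
Add general monic sections to $D_0$ to obtain a divisor of degree $n$. Let $\psi(\alpha)$ be the restriction of its equation to $C$, in the coordinate $\alpha=y/t^n$. Choose $q=p^e>1$ with $q\equiv1\pmod n$, and let $N=(q-1)/n$. The coefficient of $\alpha^{q-1}$ in $(\psi(\alpha)(\alpha-\lambda))^N$ is a polynomial in $\lambda$ with leading term $(-\lambda)^N$. Choose a root $\lambda$, and add one more section, which meets $C$ at $\alpha=\lambda$. We obtain a reduced monic divisor $D=\{f=0\}$ of degree $n+1$.

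Let $\Theta=C+(1-\frac1n)C'+\frac1nD$. Then $n(K_Z+\Theta)\sim0$. Every point is missed by at least two of the general sections, so $D$ has local intersection number less than $n$ with each fibre. Hence $(Z,\Theta)$ is plt.

Up to a scalar, the only map $F^e_*\cO_Z((q-1)\Theta)\to\cO_Z$ is the one given by $f^N(dt\wedge dy)^{1-q}$. It sends $1$ to the $q$-th root of the coefficient of $(ty)^{q-1}$ in $f^N$, which is zero by the choice of $\lambda$. Thus
\begin{equation}\label{e-nosplit}
\cO_Z\to F^e_*\cO_Z((q-1)\Theta)\quad\text{does not split.}
\end{equation}

Choose $x\in(C\cap D)\setminus D_0$ at which $D$ is smooth and transversal to $C$. Blow up $x$, and then $m-1$ more times the intersection of $C$ with the last exceptional curve, where $m\ge2$. We get a toric surface $Y$ with exceptional curves $E_1,\dots,E_m$, each of coefficient $\frac1n$ in the crepant boundary $\Theta_Y$. Let $\mu\colon Y\to X$ contract the chains $C'\cup C$ and $E_1\cup\dots\cup E_{m-1}$. It is the minimal resolution of a toric surface with $\rho(X)=1$.

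Let $B$ be the image of $\frac1nD$, and $E$ the image of $E_m$. Then $-(K_X+B)\equiv\frac1nE$ is ample. The crepant boundary of $(X,B)$ on $Y$ is $\Delta=\Theta_Y-\frac1n\mu^*E$. The coefficients of $C$ and $C'$ in $\mu^*E$ are $n/(nm-1)$ and $1/(nm-1)$. Thus $(X,B)$ is klt. For large $m$, the push-forward $\Delta_Z$ satisfies $\lfloor q\Delta_Z\rfloor\ge(q-1)\Theta$. By (F1), (F3) and \eqref{e-nosplit}, $(X,B)$ is not globally $F$-regular.

Any log resolution of $(X,B)$ dominates $Y$. Its boundary contains $C$, $C'$, $D$ and all the curves contracted to points of $Z\setminus\{x\}$. By Lemma~\ref{l-equi}, a lift of it would give a good lift of $D_0$.
\end{proof}

Next we give a version of the von Staudt construction. For $\alpha,\beta\in k$, let $s_{\alpha,\beta}$ be the section $y=\alpha t^n+\beta$. Let $\mathcal A\subseteq k^*$ be a finite set containing $1$. Let $\mathcal R$ be a set of relations $a+b=c$ or $ab=c$ which hold among its elements. Let $D(\mathcal A,\mathcal R)$ be the union of the following sections:
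\begin{itemize}
\item $s_{0,0}$, and $s_{a,0}$, $s_{0,a}$, $s_{a,a}$ for each $a\in\mathcal A$;
\item $s_{a,b}$ for each relation $a+b=c$;
\item $s_{1,a}$ and $s_{b,c}$ for each relation $ab=c$.
\end{itemize}
Its degree is at most $1+3\#\mathcal A+2\#\mathcal R$.

\begin{lemma}\label{l-staudt}
Given a good lift of $D(\mathcal A,\mathcal R)$, there are lifts $\tilde a\in R$ of the elements $a\in\mathcal A\cup\{0\}$, with $\tilde0=0$ and $\tilde1=1$, which satisfy $\mathcal R$. In suitable coordinates lifting $(t,y)$, each $s_{\alpha,\beta}$ lifts to $y=\tilde\alpha t^n+\tilde\beta$.
\end{lemma}

\begin{proof}
Choose coordinates in which $s_{0,0}$ lifts to $y=0$ and the origin lifts to the origin. The section $s_{\alpha,0}$ has contact of order $n$ with $s_{0,0}$ there, so it lifts to $y=\alpha't^n$. For $\beta\neq 0$, the sections $s_{\alpha,\beta}$ and $s_{\alpha,0}$ have contact of order $n$ at a point of $C$, so their lifts differ by a constant. For $\alpha\neq0$, the sections $s_{\alpha,\beta}$ and $s_{0,\beta}$ meet in a single point, and so do their lifts. This forces the constant to depend only on $\beta$. Thus $s_{\alpha,\beta}$ lifts to $y=\alpha't^n+\beta''$. After rescaling $y$ and $t$, we have $1'=1''=1$.

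Concurrent sections have concurrent lifts. The sections $s_{0,0},s_{1,1},s_{a,a}$ meet where $t^n=-1$, which gives $a'=a''=:\tilde a$. If $ab=c$, then $s_{0,0},s_{1,a},s_{b,c}$ meet where $t^n=-a$, which gives $\tilde a\tilde b=\tilde c$. If $a+b=c$, then $s_{0,c},s_{c,0},s_{a,b}$ meet where $t^n=1$, which gives $\tilde a+\tilde b=\tilde c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-lower}]
We construct a divisor $D_0$ as in Lemma~\ref{l-pair}. By assumption, $\Z_p$ contains the group $\mu_{4n\ell}$ of roots of unity. Let $\mathcal G=\mu_{4n\ell}\times\mu_{4\ell}\subseteq\mathbb A^2(\Z_p)$, and fix an embedding $\Q(\mu_{4n\ell})\subseteq\mathbb C$.

\smallskip
\textbf{Step 1.} \emph{Many pencils.}
Fix distinct $\eta_0,\dots,\eta_{\ell-1}\in\mu_{4\ell}$, and let $f_0=\prod_j(y-\eta_j)$. The monic polynomials of degree $\ell$ are the $f_0+f$ with
\[
f=\sum_{j<\ell}q_j(t)\prod_{i<j}(y-\eta_i),\qquad\deg q_j\le(\ell-j)n.
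\]
Let $s_0=\ell n$, and $s_j=(\ell-j)n+1$ for $0<j<\ell$. Consider the subsets $S\subseteq\mathcal G$ which consist of $s_j$ points on the row $y=\eta_j$, for each $j$. Solve for $q_0,q_1,\dots$ in turn by Lagrange interpolation. This shows that the polynomials $f$ which vanish on $S$ are the multiples of one polynomial $f_S\in\Z_p[t,y]$, for which $q_0$ has leading term $t^{\ell n}$. The restriction of $f_S$ to every row has the same leading term. In particular, $f_S$ and $f_0$ are coprime.

Let $\rho_S=f_S/f_0$, and call $S$ and $S'$ \emph{equivalent} if $d\rho_S\wedge d\rho_{S'}=0$ over $\mathbb C$. In that case $\rho_S$ and $\rho_{S'}$ are algebraically dependent. They are then non-constant on the same divisors over $\mathbb A^2$, so they have the same points of indeterminacy. Thus $f_S$ vanishes on $S'$. As $f_S$ has at most $\ell n$ zeros on each row, the number of equivalence classes is at least
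\[
\prod_j\binom{4\ell n}{s_j}\Big/\binom{\ell n}{s_j}\ge4^{\sum s_j}\ge2^{n\ell(\ell+1)}.
\]
We keep one set $S$ from each class.

\smallskip
\textbf{Step 2.} \emph{A point at which the pencils are transversal.}
Let $b=\lfloor\sqrt n\rfloor$, $\tau=2^{2^b}$ and $\upsilon=\tau^{2^b}$. Consider the points $P=(\tau\omega,\upsilon\eta)$ with $(\omega,\eta)\in\mathcal G$. For $S\ne S'$, write
\[
f_0^4\,d\rho_S\wedge d\rho_{S'}=J_{S,S'}\,dt\wedge dy.
\]
The polynomial $J_{S,S'}$ is non-zero and has degree $n^{O(1)}$. By Cramer's rule, its coefficients are quotients of algebraic integers of degree at most $n^2$, all of whose conjugates are bounded by $\exp(n^{O(1)})$. So the non-zero ones have absolute value between $\exp(-n^{O(1)})$ and $\exp(n^{O(1)})$. For large $n$, distinct monomials contribute distinct powers of $\tau$ to $J_{S,S'}(P)$, and the highest one dominates. Hence $J_{S,S'}(P)\ne0$.

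For each $S$, the reduction of $f_0f_S$ modulo $p$ is non-zero, of degree at most $\ell n$ in $t$ and at most $2\ell$ in $y$. It is therefore non-zero at a proportion at least $\frac34\cdot\frac12$ of the points $P$. So we may fix $P$ such that $f_0(P)f_S(P)\in\Z_p^*$ for at least $\frac38\,2^{n\ell(\ell+1)}>p+1$ sets $S$. For each of these,
\[
g_S=f_0-f_S/\rho_S(P)\in\Z_p[t,y]
\]
is the only monic polynomial of degree $\ell$, over any extension of $\Q_p$, which vanishes on $S$ and at $P$. Its differential at $P$ is a unit times $d\rho_S(P)$. These differentials are thus pairwise independent in characteristic zero. But $\FF_p^2$ has only $p+1$ lines through the origin. So there are $S\ne S'$ such that $dg_S(P)$ and $dg_{S'}(P)$ are dependent modulo $p$.

\smallskip
\textbf{Step 3.} \emph{The divisor $D_0$.}
Put $\mu_{4\ell}$ into $\mathcal A$, with the relations $\zeta\cdot\zeta^i=\zeta^{i+1}$ for a generator $\zeta$. Starting from $1+1=2$, repeated squaring and multiplication determine $\upsilon\eta$ and $\upsilon\eta/(\tau\omega)^n$ by $O(\sqrt n)$ further elements and relations. All these elements are units in $\Z_p$, and we add their reductions to $\mathcal A$.

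Let $D_0$ be the reduced union of $D(\mathcal A,\mathcal R)$ and the reduction of $\{g_Sg_{S'}=0\}$. Its degree is at most $22\ell+O(\sqrt n)\le n-4$.

Suppose that $D_0$ has a good lift. By Lemma~\ref{l-staudt}, the elements of $\mathcal A$ lift to the numbers of $\Z_p$ from which they came. Each point $(t_0,y_0)$ of $\mathcal G\cup\{P\}$ lies on the lifted sections $y=y_0$ and $y=y_0t_0^{-n}t^n$, which are transversal there modulo $p$. So it is the section $\tilde z$ attached to its reduction $z$.

Now lift the irreducible factors of $g_S\bmod p$, with their multiplicities. Their product is monic of degree $\ell$ and vanishes on $S$ and at $P$, so it equals $g_S$. The same holds for $g_{S'}$. Modulo $p$, either one of the two curves is singular at $P$, or their components through $P$ coincide or are tangent. Each of these conditions persists in a good lift. Hence $dg_S(P)$ and $dg_{S'}(P)$ are dependent in characteristic zero, a contradiction.
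\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-count}]
Every prime in $\mathcal E(n)$ divides $M'_n$, which gives the upper bound. For the lower bound, let $x=2^{n\ell^2}$. As $4n\ell\le\log x$, the Siegel--Walfisz theorem gives at least $x/(2\log^2x)$ primes as in Theorem~\ref{t-lower}, for large $n$.
\end{proof}

\begin{remark}\label{r-mersenne}
Let $p=2^j-1$ be a large Mersenne prime, and let $n=\lceil11\log_2j\rceil$. The equality $2^j=1$ follows from at most $2\log_2j+1$ relations among at most $2\log_2j+2$ elements of $\FF_p^*$. By Lemma~\ref{l-staudt}, the corresponding divisor $D(\mathcal A,\mathcal R)$ has no good lift. Its degree is at most $n-4$, so $p\in\mathcal E(n)$ by Lemma~\ref{l-pair}. Thus $p(\{\frac1n\})\ge2^{2^{n/12}}$ for such $n$.
\end{remark}

\section{The threshold one third}\label{s-third}

We finish by determining when liftability holds without any alternative.

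\begin{proof}[Proof of Theorem~\ref{t-third}]
(1) Choose $m_0\ge2$ with $1+2/m_0\le3\inf I$, and apply Proposition~\ref{p-cases} with $\delta=\frac13$. Case (a) is covered by Proposition~\ref{p-curves}.

In case (b) we have $B'\cdot F<3\inf I$, so $(\Supp B')\cdot F\le2$. We argue as in \cite[Lemma 3.6]{Kaw2}. Let $V$ be a log resolution of $(X',C+B')$, and let $D$ be the union of the exceptional curves and the strict transform of $\Supp(C+B')$. Then $D\cdot F\le3$, and $D$ is transversal to $F$ if $p>2$. The restriction of $\Omega^1_V(\log D)\otimes\cO_V(K_V)$ to $F$ is an extension of $\cO(D\cdot F-4)$ by $\cO(-2)$, so it has no sections. By Serre duality, $H^2(V,T_V(-\log D))=0$. Since also $H^2(V,\cO_V)=0$, the pair $(V,D)$ lifts over $W(k)$ \cite[Theorem 2.10]{Kaw1}.

(2) Choose $b\in I$ with $b<\frac12$ and $3bp<p+2$. Let $D$ be the union of the sections
\[
y=0,\qquad y=1,\qquad y=t^p
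\]
of $\FF_p$, which here denotes the Hirzebruch surface. Let $X=\PP(1,1,p)$ be the contraction of the negative section, and let $B$ be the image of $bD$. The divisor $D$ has no triple point and misses the negative section, so $(X,B)$ is klt. Moreover, $-(K_X+B)$ has degree $p+2-3bp>0$.

The three pairs of sections have contact of order $p$, over $t=\infty$, $0$ and $1$ respectively. Suppose that $(X,B)$ is log liftable to characteristic zero. By Lemma~\ref{l-equi}, the differences of the lifted sections are non-zero multiples of the $p$-th powers of three pairwise non-proportional binary linear forms. These differences are linearly dependent. In characteristic zero three such powers are independent, a contradiction.
\end{proof}

\begin{remark}
The finiteness of $I$ in the dichotomy cannot be relaxed to the descending chain condition. Take $I=\{\frac13\}\cup\{\frac12-\frac1j\mid j\ge3\}$, let $p$ be odd, and consider the last example with $b=\frac13$. Choose four points of $\PP^1\setminus\{0,1,\infty\}$ which form the branch locus $G$ of a supersingular elliptic curve. Add the four fibres over $G$ with coefficient $\frac12-\frac1{2p}$. The pair remains log del Pezzo and non-liftable. It is not globally $F$-regular either: by (F1) and (F3), this would split $\cO_{\PP^1}\to F_*\cO_{\PP^1}(\frac{p-1}2G)$, whereas the Hasse invariant vanishes.
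\end{remark}

\end{document}
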